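\documentclass[runningheads]{llncs}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\mathop{\mathrm{Add}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\Sft}{\mathsf{S4.2}}
\newcommand{\MLG}[1]{\mathrm{MLG}(#1)}

\begin{document}
\title{A short way down in the generic multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hamkins and L\"owe that, if $\ZFC$ is
consistent, some model of $\ZFC$ has exactly $\Sft$ as its \emph{modal logic
of grounds}. We colour the ordinals with the worlds of a finite Kripke frame
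and read the instances of the $\GCH$ true in a ground as a path through that
frame. This makes buttons, switches and pre-Boolean algebras unnecessary.
The proof uses only textbook facts about forcing and the finite model property
of $\Sft$.
\end{abstract}

\section{Introduction}

\subsection{The grounds of a universe}

An inner model $W\models\ZFC$ is a \emph{ground} of $V$ if $V=W[g]$ for a
$W$-generic filter $g$ on some partially ordered set in $W$. Reading
``necessarily'' as ``in every ground'' gives the downward modality of the
generic multiverse. The modal principles that a universe obeys under this
reading form its \emph{modal logic of grounds}. This logic depends on the
universe. In $\bfL$, whose only ground is itself, necessity is the same as
truth, and one may ask how few principles can be valid elsewhere.

\subsection{The modal logic of grounds and related work}

Hamkins and L\"owe \cite{HL13} introduced this logic and proved that it is
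exactly $\Sft$ in the bottomless model of Reitz \cite{Reitz}. For the lower
bound they use Reitz's observation that every ground of that model includes a
tail of the generic filter. For the upper bound they exhibit independent
families of two kinds of control statements, buttons and switches. They then
apply a general theorem \cite[Theorem 13]{HLL}, which rests on the
completeness of $\Sft$ for finite pre-Boolean algebras
\cite[Theorem 11]{HL08}.

The subject is surveyed by Block and L\"owe \cite{BL} and developed further by
Piribauer \cite{Piribauer}. Usuba \cite{Usuba} has since proved in $\ZFC$ that
the grounds are downward directed, so that the lower bound holds in every
universe. We shall not need his theorem.

\subsection{The results of this paper}

We reprove the main theorem of \cite{HL13} (Theorem~\ref{thm:main} below). Our
model is an Easton extension of $\bfL$ in which the $\GCH$ fails at each member
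of a class of cardinals. Passing to a ground restores the $\GCH$ at a set of
these cardinals, and any sufficiently large cardinal of the class can be added
to that set by passing to a further ground. We prove this in
\S\,\ref{sec:basic}. In \S\,\ref{sec:main}, a colouring of the ordinals turns
it into a bounded morphism from the grounds onto any finite rooted directed
preorder. The two proofs are compared in \S\,\ref{sec:comparisons}.

Several ingredients are borrowed. The model is a variant of Reitz's, and
Lemma~\ref{lem:tail} is his observation about tails, for which we give a direct
proof in the style of the usual approximation argument for small forcing
\cite{Hamkins03}. Instances of the $\GCH$ serve as control statements already
in \cite{HL08}. Lemma~\ref{lem:colour} draws on the unravelling of a frame into
paths below a common top cluster \cite[Lemma 6.5]{HL08}, on the use of
remainders of ordinals for long ratchets \cite[\S\,4]{HLL}, and on Hamkins's
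reading of a finite sequence as a route through a frame \cite{Hamkins18}. The
final induction is the usual one for bounded morphisms, or labelings
\cite[\S\,3]{HLL}. Our contribution is the pair of Lemmas~\ref{lem:step} and
\ref{lem:colour}, which label an arbitrary finite countermodel directly.

\subsection{Definitions and standard facts}\label{ssec:definitions}

We use one modal operator $\Box$. The grounds of a universe are uniformly
definable in it from parameters \cite{Laver,Reitz,FHR}, so ``$\sigma$ holds in
every ground'' is a first-order sentence whenever $\sigma$ is. As in
\cite{HL13}, a \emph{translation} is a map $H$ from modal formulas to sentences
of set theory which commutes with the Boolean connectives and sends $\Box\psi$
to ``$H(\psi)$ holds in every ground''. The modal logic of grounds of $V$ is
$$\MLG{V}:=\{\varphi\,;\,V\models H(\varphi)
\mbox{ for every translation }H\}.$$

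The logic $\Sft$ is the normal modal logic generated by $\Box p\to p$,
$\Box p\to\Box\Box p$ and $\Diamond\Box p\to\Box\Diamond p$. A preorder
$(F,\preceq)$ is \emph{directed} if any two elements have a common upper bound.
A \emph{root} is an element below all elements.

We quote three textbook results.

\begin{thm}\label{thm:fmp}
Every theorem of $\Sft$ is valid on every directed preorder. Every other
formula fails at a root of some Kripke model on a finite directed preorder
\cite[Theorem 5.33]{CZ}.
\end{thm}

\begin{thm}[Easton]\label{thm:easton}
In $\bfL$, let $C$ be a definable class of infinite regular cardinals, and form
the Easton product of the posets $\Add(\kappa,\kappa^{++})$ for $\kappa\in C$.
Let $G$ be generic for it over $\bfL$. Write $G^{\leq\lambda}$ and
$G^{>\lambda}$ for the restrictions of $G$ to the factors with
$\kappa\leq\lambda$ and $\kappa>\lambda$.
\begin{enumerate}[(a)]
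\item $\bfL[G]=\bigcup_\lambda\bfL[G^{\leq\lambda}]$ is a model of $\ZFC$ with
the same cardinals as $\bfL$, in which $2^\kappa=\kappa^{++}$ for all
$\kappa\in C$.
\item For regular $\lambda$, the filters $G^{\leq\lambda}$ and $G^{>\lambda}$
are mutually generic, $\bfL[G]=\bfL[G^{>\lambda}][G^{\leq\lambda}]$, and every
subset of $\bfL$ of size at most $\lambda$ in $\bfL[G]$ belongs to
$\bfL[G^{\leq\lambda}]$.
\end{enumerate}
See \cite[Theorem 15.18, its proof, and Lemma 15.19]{Jech}.
\end{thm}

As in \cite{Jech}, the conditions of this product are partial functions into
$\{0,1\}$, defined on triples $(\kappa,\xi,\eta)$ with $\kappa\in C$,
$\xi<\kappa$ and $\eta<\kappa^{++}$, and ordered by reverse inclusion. The
order is separative: if $s\not\leq r$, then some extension of $s$ is
incompatible with $r$.

\begin{thm}[Intermediate models]\label{thm:intermediate}
Let $N$ be a ground of $M$.
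\begin{enumerate}[(a)]
\item If $W\models\ZFC$ is an inner model of $M$ including $N$, then $N$ is a
ground of $W$, and $W$ is a ground of $M$.
\item If $A\in M$ and $A\subseteq N$, then there is a least inner model $N[A]$
of $\ZFC$ which includes $N$ and has $A$ as an element.
\end{enumerate}
See \cite[Corollary 15.42 and Lemma 15.43]{Jech} and \cite{Grigorieff}.
\end{thm}

\section{Basic results about the grounds of an Easton extension}
\label{sec:basic}

Assume that $\ZFC$ is consistent, and let $\bfL$ be a countable model of $\ZFC$
and the axiom of constructibility.\footnote{The model need not be
well-founded. As usual, the set-theoretic arguments take place inside its
generic extension, while modal formulas and finite Kripke frames are standard
objects of the metatheory.}
For each ordinal $\alpha$, put
$$\mu_\alpha:=\aleph_{\omega\cdot\alpha}\qquad\mbox{and}\qquad
\kappa_\alpha:=\mu_\alpha^{++}.$$
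Then $\kappa_\beta^{++}<\mu_\alpha$ whenever $\beta<\alpha$. Let $G$ be generic
over $\bfL$ for the Easton product
$$\P:=\prod_{\alpha\in\Ord}\Add(\kappa_\alpha,\kappa_\alpha^{++}),$$
and let $V:=\bfL[G]$. We write $\P\restrict X$ and $G\restrict X$ for the
restrictions to the indices $\alpha\in X$.

The \emph{tails} $T_\alpha:=\bfL[G\restrict[\alpha,\infty)]$ decrease as
$\alpha$ grows. Theorem~\ref{thm:easton}(b), with $\lambda=\mu_\alpha^+$, shows
that each $T_\alpha$ is a ground of $V$, and that
\begin{equation}\label{eq:small}
\mbox{every subset of $\bfL$ of size less than $\kappa_\alpha$ in $V$
belongs to $\bfL[G\restrict\alpha]$.}
\end{equation}

\begin{lem}\label{lem:tail}
Every ground of $V$ includes a tail.
\end{lem}

\begin{proof}
Let $V=W[g]$, where $g$ is $W$-generic for $\Q\in W$, and choose $\alpha$ with
$|\Q|<\kappa_\alpha$. Fix $\beta>\alpha$, and let
$\R:=\P\restrict[\alpha,\beta)$ and $K:=G\restrict[\alpha,\beta)$. Since
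$T_\alpha$ is the union of the models $\bfL[K]$ as $\beta$ varies, it suffices
to show that $K\in W$.

Note that $\R\in\bfL\subseteq W$. Take a $\Q$-name $\dot K\in W$ for $K$, and
for $q\in g$ put
$$K_q:=\{r\in\R\,;\,q\Vdash\check s\in\dot K\mbox{ for some }s\leq r\}.$$
Then $K_q\in W$ and $K_q\subseteq K$. If $K\notin W$, we can therefore choose
$r_q\in K\setminus K_q$ for each $q\in g$. By (\ref{eq:small}), the set
$S:=\{r_q\,;\,q\in g\}$ belongs to $\bfL[G\restrict\alpha]$, a model over which
$K$ is generic. By separativity, the conditions that extend all members of $S$
or are incompatible with one of them are dense in $\R$. Let $s\in K$ be such a
condition. As $S\subseteq K$, it extends all members of $S$. But some $q\in g$
forces $\check s\in\dot K$, and then $r_q\in K_q$, a contradiction.\qed
\end{proof}

\begin{cor}\label{cor:frame}
If $W$ is a ground of $V$, then the grounds of $W$ are exactly the grounds of
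$V$ included in $W$. The grounds of $V$ are directed under $\supseteq$.
\end{cor}

\begin{proof}
A ground of $W$ is a ground of $V$, by two-step iteration. Conversely, let
$U\subseteq W$ be a ground of $V$, and take $T_\alpha\subseteq U$. Two
applications of Theorem~\ref{thm:intermediate}(a) show first that $T_\alpha$
is a ground of $W$, and then that $U$ is. Finally, any two grounds include a
common tail.\qed
\end{proof}

Every ground lies between $\bfL$ and $V$. So it has the same cardinals as $V$
and agrees with $V$ on the cardinality of each of its sets. For a ground $W$,
let
$$D(W):=\{\alpha\,;\,W\models 2^{\kappa_\alpha}=\kappa_\alpha^+\}.$$
If $U\subseteq W$, then $D(W)\subseteq D(U)$, because power sets can only
shrink. By Theorem~\ref{thm:easton}(a), we have $D(V)=\varnothing$ and
$D(T_\alpha)\subseteq\alpha$. Hence Lemma~\ref{lem:tail} shows that $D(W)$ is
always a set.

\begin{lem}\label{lem:step}
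Let $W$ be a ground of $V$. For every sufficiently large $\gamma$, there is a
ground $U$ of $W$ with $D(U)=D(W)\cup\{\gamma\}$.
\end{lem}

\begin{proof}
Let $\gamma$ be any ordinal with $T_\gamma\subseteq W$. The set
$\bigcup_{\beta<\gamma}\mathcal P(\kappa_\beta)^W$ has size at most
$\mu_\gamma$, so there is $A\subseteq\mu_\gamma\times\mu_\gamma$ in $W$ having
each member of this set as a section. Put
$$U:=T_{\gamma+1}[A].$$
Then $T_{\gamma+1}\subseteq U\subseteq W$, so $U$ is a ground of $V$ by
Theorem~\ref{thm:intermediate}(a), and of $W$ by Corollary~\ref{cor:frame}.
For $\beta<\gamma$, the models $U$ and $W$ have the same subsets of
$\kappa_\beta$, so $D(U)$ and $D(W)$ agree below $\gamma$. Neither has an
element above $\gamma$, as both models include $T_{\gamma+1}$.

It remains to see that $\gamma\in D(U)$. By (\ref{eq:small}), we have
$A\in\bfL[G\restrict\gamma]$, and thus
$U\subseteq\bfL[G\restrict(\Ord\setminus\{\gamma\})]$.
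Theorem~\ref{thm:easton}(b), applied to the latter extension with
$\lambda=\kappa_\gamma$, shows that every subset of $\kappa_\gamma$ in $U$ lies
in $\bfL[G\restrict\gamma]$. In $\bfL$, we have
$|\P\restrict\gamma|\leq 2^{\mu_\gamma}<\kappa_\gamma$, so there are only
$\kappa_\gamma^+$ nice $\P\restrict\gamma$-names for subsets of
$\kappa_\gamma$. Hence $U\models 2^{\kappa_\gamma}=\kappa_\gamma^+$.\qed
\end{proof}

\section{$\Sft$ as the modal logic of grounds}\label{sec:main}

No more forcing is needed. Once the ordinals are coloured with the worlds of a
frame, a set of ordinals spells out a sequence of worlds. If that sequence is a
finite path, we label the set with its endpoint. All other sets receive labels
in the top cluster.

\begin{lem}\label{lem:colour}
Let $\preceq$ be a directed preorder on $F=\{0,\dots,n-1\}$ with root $0$.
There is a map $\ell$ from sets of ordinals to $F$, definable without
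parameters and absolute for inner models, such that
\begin{enumerate}[(i)]
\item $\ell(\varnothing)=0$;
\item if $D\subseteq E$, then $\ell(D)\preceq\ell(E)$; and
\item if $\ell(D)\preceq v$, then $\ell(D\cup\{\gamma\})=v$ for arbitrarily
large $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $v\in F$ \emph{final} if $u\preceq v$ for all $u\in F$. As $F$ is finite
and directed, we can fix a final element $t$. Colour the ordinals by
$c(\omega\cdot\xi+k):=k\bmod n$, where $k<\omega$. Call a set $D$ of ordinals a
\emph{path} if it is finite and $c(\alpha)\preceq c(\beta)$ for all
$\alpha<\beta$ in $D$. With $\sup\varnothing=0$, define
$$\ell(D):=\begin{cases}
c(\sup D)&\mbox{if $D$ is a path or $c(\sup D)$ is final,}\\
t&\mbox{otherwise.}
\end{cases}$$
This definition is absolute, and needs no parameters since the finite relation
$\preceq$ can be written out. It gives (i), and it gives a final label to every
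set that is not a path.

For (ii), we may thus assume that $D$ is nonempty and $E$ is a path. Then $D$
is a path too, and $\ell(D)=c(\max D)\preceq c(\max E)=\ell(E)$.

For (iii), take any $\gamma>\sup D$ of colour $v$. If $D$ is a path, then
$c(\alpha)\preceq\ell(D)\preceq v$ for all $\alpha\in D$, so $D\cup\{\gamma\}$
is a path. If not, then $\ell(D)$ is final, and so is $v$. In both cases,
$\ell(D\cup\{\gamma\})=c(\gamma)=v$.\qed
\end{proof}

\begin{thm}[Hamkins and L\"owe]\label{thm:main}
If $\ZFC$ is consistent, then it has a model $V$ with $\MLG{V}=\Sft$.
\end{thm}

\begin{proof}
Let $V$ be the model of \S\,\ref{sec:basic}. Any translation $H$ turns the
grounds of $V$, ordered by $\supseteq$, into a Kripke model in which $p$ is
true at $W$ if and only if $W\models H(p)$. By Corollary~\ref{cor:frame}, this
equivalence extends to all modal formulas, and the frame is a directed
preorder. So $\Sft\subseteq\MLG{V}$.

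Now let $\varphi\notin\Sft$. By Theorem~\ref{thm:fmp}, $\varphi$ fails at the
root $0$ of a Kripke model $\mathfrak M$ whose frame $(F,\preceq)$ is as in
Lemma~\ref{lem:colour}. Label each ground $W$ of $V$ with $f(W):=\ell(D(W))$.
Then $f(V)=0$ by (i), and
\begin{equation}\label{eq:morphism}
\{f(U)\,;\,U\mbox{ is a ground of }W\}=\{v\in F\,;\,f(W)\preceq v\}.
\end{equation}
Here $\subseteq$ follows from (ii), and $\supseteq$ from (iii) and
Lemma~\ref{lem:step}.

For $v\in F$, let $\Phi_v$ be the sentence saying that
$$\{\alpha\,;\,2^{\aleph_{\omega\cdot\alpha+2}}=\aleph_{\omega\cdot\alpha+3}\}$$
is a set on which $\ell$ takes the value $v$. A ground $W$ satisfies $\Phi_v$
exactly when $f(W)=v$. Let $H$ be the translation with
$H(p):=\bigvee\{\Phi_v\,;\,\mathfrak M,v\models p\}$, an empty disjunction
being false. We claim that for every modal formula $\psi$ and every ground $W$
of $V$,
$$W\models H(\psi)\quad\mbox{if and only if}\quad
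\mathfrak M,f(W)\models\psi.$$
This holds for propositional letters by the choice of $H$, and is preserved by
the Boolean connectives. If it holds for $\psi$, then $W\models H(\Box\psi)$ if
and only if $\mathfrak M,f(U)\models\psi$ for every ground $U$ of $W$. By
(\ref{eq:morphism}), the latter says that $\mathfrak M,f(W)\models\Box\psi$.
This proves the claim. Taking $W=V$ and $\psi=\varphi$, we get
$V\not\models H(\varphi)$, so $\varphi\notin\MLG{V}$.\qed
\end{proof}

\section{Comparisons}\label{sec:comparisons}

Both this proof and that of \cite{HL13} use an Easton product, the fact that
grounds include tails, and the finite model property of $\Sft$. The savings
are in the upper bound, in two places.

On the modal side, the earlier argument unravels a finite countermodel,
converts the result into a model on a pre-Boolean algebra \cite{HL08}, and
labels that frame using buttons for the Boolean algebra and switches for the
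clusters \cite{HLL}. Lemma~\ref{lem:colour} replaces all three steps and
leaves the countermodel as it is.

On the set-theoretic side, the buttons and switches have to be independent
over every ground, including the grounds that do not come from subproducts.
In this connection, \cite{HL13} appeals to the mutual genericity of arbitrary
$\bfL$-generic Cohen subsets of distinct regular cardinals.
Lemma~\ref{lem:step} only ever deletes one factor, as high up as we please,
and keeps all the relevant power sets below it. So the lower part of a ground
never has to be analysed.

The class forcing that remains cannot be traded for set forcing over $\bfL$.
Indeed, suppose that a universe has a ground $B$ with no proper ground (cf.\
\cite{Piribauer} for this situation). If $\Box\Diamond p$ holds in that
universe, then $p$, and hence $\Box p$, holds in $B$. So
$\Box\Diamond p\to\Diamond\Box p$ belongs to its modal logic of grounds. This
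formula fails on a two-element cluster, and is therefore not in $\Sft$.

\end{document}
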